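# Reaching the global quantum Fisher information of critical sensors with passive filters and homodyne detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The precision of a continuously monitored sensor is limited by the global quantum Fisher information (QFI) of the sensor and its radiation. Phase-optimized homodyne detection narrows the gap to this limit near a dissipative critical point, but in general does not close it. Here we close it for the parametric oscillator by placing one empty cavity, with parameters given in closed form, in front of the detector. The cavity cancels the measurement backaction at all frequencies and pump strengths. Below threshold, the photocurrent then carries the global QFI up to a bounded constant. With a final readout of the cavities, we prove a finite-time guarantee that is uniform up to and including threshold. At threshold, the recovered fraction tends to one, whereas unfiltered backaction-evading detection recovers at most 1/15. For multimode Gaussian sensors with one port, we determine when finitely many cavities attain the QFI rate, and otherwise construct chains that approach it exponentially fast.

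## I. Introduction

The light leaving an open quantum system carries information about its Hamiltonian, and detecting that light acts back on the system. Whatever the detector, the classical Fisher information (CFI) cannot exceed the global QFI of the system and its radiation [1]. This bound grows strongly near a dissipative critical point [2], which raises the question of how simple a detector can reach it.

Zhang *et al.* [3] showed that homodyne detection at a backaction-evading phase captures a large part of the global QFI near threshold, and shares its $T^4$ growth at threshold. A gap remains, and it is large in later numerics with a Kerr nonlinearity [4]. Known optimal schemes use more resources: a matched decoder with photon counting [5], a second copy of the sensor [6], or measurement bases updated after every outcome [7,8]. The work closest to ours is that of Blinova and Wang [9]. They apply a prescribed spectral phase to the stationary output of a parametric oscillator and note, following Ref. [10], that homodyne detection is then optimal in the absence of loss. Their treatment requires times much longer than the relaxation time, which diverges at threshold. With fixed intrinsic loss a different bound applies, which can also be approached near criticality [9,11].

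In this work, we show that a single passive cavity gives the optimal measurement rate exactly, and we prove its performance at finite times, including at the critical point. We then extend the construction to multimode sensors, and apply it to the Kerr parametric oscillator (KPO), Lipkin-Meshkov-Glick (LMG) and Dicke models of Ref. [3]. We borrow two ideas from force sensing: readout through filter cavities, including the synthesis of rational homodyne angles [12,13], and coherent cancellation of backaction by an auxiliary mode [14,15].

## II. Frequency estimation with the filtered KPO

We estimate the frequency $\omega>0$ in $H=\omega a^\dagger a+\epsilon(a^{\dagger2}+a^2)/2$, which describes the KPO at vanishing nonlinearity. The oscillator emits at rate $\kappa$. Define

$$z=\frac\kappa2+i\omega=\epsilon_ce^{i\alpha},\qquad d=\epsilon_c^2-\epsilon^2 .$$

The normal phase is $0<\epsilon<\epsilon_c$, and the threshold is $d=0$. The emitted field is reflected from an empty cavity $c$ with linewidth $\gamma$ and detuning $\Delta$. With $w=\gamma/2+i\Delta$, the input-output equations [16] read

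$$\begin{aligned}\dot a&=-za-i\epsilon a^\dagger-\sqrt\kappa\,a_{\rm in},& a_{\rm out}&=a_{\rm in}+\sqrt\kappa\,a,\\ \dot c&=-wc-\sqrt\gamma\,a_{\rm out},& c_{\rm out}&=a_{\rm out}+\sqrt\gamma\,c.\end{aligned}\tag{1}$$

Both modes and the input field start in vacuum. For a homodyne phase $\varphi$, let $X_o=e^{-i\varphi}o+{\rm H.c.}$ and $P_o=-ie^{-i\varphi}o+{\rm H.c.}$ The current recorded during $0\le t\le T$ is

$$y=X_{\rm in}+\sqrt\kappa X_a+\sqrt\gamma X_c .\tag{2}$$

We write $F$ for the CFI and $I_G\ge F$ for the global QFI, which the filter does not change. Their growth rates in the normal phase are $k_F$ and $k_G$. As in Ref. [3], estimation is local: the detector is set for a working value of $\omega$ and held fixed under differentiation. The detection efficiency is $\eta=1$ unless stated otherwise.

## III. Exact backaction evasion

For any $\varphi\in(0,\pi/4)$, choose the filter according to

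$$\boxed{\;\Big(\frac\gamma2+i\Delta\Big)^2=\bar z^{\,2}+\epsilon^2+i\kappa\epsilon\,e^{-2i\varphi}\;}\tag{3}$$

where the bar denotes complex conjugation. A solution with $\gamma>0$ always exists. Put $\kappa_\pm=\kappa/2\pm\epsilon\sin2\varphi$, $\omega_\pm=\omega\pm\epsilon\cos2\varphi$ and $q=\kappa_++\gamma/2$. Then the quadratures

$$\xi=\sqrt\kappa X_a+\sqrt\gamma X_c,\qquad \chi=\sqrt\kappa(\omega_-P_a-qX_a)+\sqrt\gamma\,\Delta P_c\tag{4}$$

commute and obey the closed equations

$$\begin{aligned}\dot\xi&=-\tfrac\gamma2\xi+\chi-(\kappa+\gamma)X_{\rm in},\\ \dot\chi&=-\Delta^2\xi-\tfrac\gamma2\chi+\kappa qX_{\rm in},\qquad y=X_{\rm in}+\xi .\end{aligned}\tag{5}$$

The conjugate noise $P_{\rm in}$ never reaches the detector. Moreover, the current and the final values $\xi(T),\chi(T)$ together determine $X_{\rm in}(t)$ at all earlier times. This property is proven in Sec. S1 of the Supplemental Material.

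It has a simple interpretation. The noise $P_{\rm in}$ drives $P_a$, which feeds the measured quadrature at rate $\omega_-$. The phase $\theta_0=\frac12\arctan(\kappa/2\omega)$ of Ref. [3] makes $\omega_-$ vanish at threshold, but this uses up the only free setting of the detector. The filter instead opens a second path for $P_{\rm in}$ that cancels the first. The phase is then free to select the input quadrature that carries the signal.

## IV. Sensing performance

Referred back to the input field, a small change of $\omega$ creates photon pairs. Apart from one boundary term, their amplitude is $z$ times a *real* function of the two times (Sec. S2). This singles out the phase

$$\varphi_\star=\frac\alpha2=\frac12\arctan\frac{2\omega}{\kappa}=\frac\pi4-\theta_0 .\tag{6}$$

From now on, the filtered detector is the one specified by Eqs. (3) and (6). It stays broadband at threshold, where $w^2=(1+i)\kappa\bar z$. For $\omega=\kappa$ this gives $\gamma\approx2.48\kappa$ and $\Delta\approx-0.20\kappa$. The following results are proven in Secs. S3–S5.

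**(A) Normal phase.** *For every $0<\epsilon<\epsilon_c$, the filtered current alone gives a deficit $I_G-F$ that is bounded uniformly in $T$. Hence*

$$k_F=k_G=\frac{2\epsilon^2\epsilon_c^2(\kappa^2+d)}{\kappa d^3}.\tag{7}$$

*Without a filter, a constant homodyne phase can achieve $k_F=k_G$ if and only if $\epsilon/\epsilon_c=2\omega/\kappa$.*

The value of $k_G$ agrees with that of Ref. [3] in units $\kappa=1$. The exceptional line meets the threshold at $\omega=\kappa/2$, which explains the optimum found numerically there.

**(B) Finite times, up to and at threshold.** *Suppose that the commuting quadratures $\xi$ and $\chi$ are also measured at time $T$. For all $\omega\le\epsilon\le\epsilon_c$ and $\kappa T\ge6$,*

$$\boxed{\;\frac{I_G}{1+32/(\kappa T)}\le F\le I_G .\;}\tag{8}$$

The final readout requires a beam splitter and two homodyne measurements on the cavity modes. The bound does not involve the distance to threshold. The detector therefore becomes near-optimal on a time scale set by $1/\kappa$, even when the relaxation time diverges.

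**(C) At threshold.** *For $\epsilon=\epsilon_c$ and $T\to\infty$, one has $I_G\simeq4\epsilon_c^4T^4/(3\kappa^2)$, and the recovered fractions are as follows.*

| Measurement | Long-time $F/I_G$ |
|---|---|
| Unfiltered homodyne detection at $\theta_0$ [3] | $\frac1{15}(\kappa\omega/\epsilon_c^2)^2\le\frac1{15}$ |
| Any measurement of the light emitted before $T$ | at most $\frac13$ |
| Filtered current and final readout | $1$ |
| Filtered current and ring-down | $1$ |

In the last row, the pump is switched off at time $T$. The same detector then records for a further time $O(\ln\kappa T)$, with a predetermined time-dependent phase. This version needs neither feedback nor access to the cavities.

The $T^4$ coefficient of Ref. [3] is thus improved by a factor of at least 15, and by about 23 at $\omega=\kappa$. The second row shows that some final step is unavoidable. In terms of the emitted photon number $N_{\rm out}\simeq\epsilon_c^2T^2/2$, the attained information is $F\simeq16N_{\rm out}^2/(3\kappa^2)$. This Heisenberg regime lies outside the stationary treatment of Ref. [9].

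For $\eta<1$, the same detector gives in the normal phase

$$k_F=8\kappa^2\epsilon^2\epsilon_c^2\int\frac{d\Omega}{2\pi}\Big[(d-\Omega^2)^2+\kappa^2\Omega^2+\frac{1-\eta}{\eta}|\Omega^2+w^2|^2\Big]^{-2}.\tag{9}$$

Near threshold, staying close to $k_G$ therefore requires $1-\eta\ll d^2/|w|^4$. No detector retains the $d^{-3}$ growth at fixed loss [9].

## V. Magnetometry with the filtered LMG model

In the thermodynamic limit, the collectively damped LMG model with field $h$ and coupling $J$ reduces to the KPO with $\omega=h-J$ and $\epsilon=-J$ [3]. The substitution $a\to ia$ reverses the sign of $\epsilon$. For $h>J>0$, results (A)–(C) therefore hold for the estimation of $h$. One uses the filter computed for $\epsilon=J$ and shifts the homodyne phase by $\pi/2$.

## VI. Multi-frequency estimation with filter chains

Consider now any strictly stable sensor with $M$ modes, a purely quadratic Hamiltonian depending on a parameter $\vartheta$, and the single jump operator $\sqrt\kappa\,a$. Its stationary output has the form

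$$a_{\rm out}(\Omega)=\frac{U(x)\,a_{\rm in}(\Omega)+V(x)\,a_{\rm in}^\dagger(-\Omega)}{D(\Omega)},\qquad x=\Omega^2,\tag{10}$$

with polynomials $U$, $V$ and $D$. The parameter dependence is captured by the polynomial $W=\bar U\partial_\vartheta V-V\partial_\vartheta\bar U$, which we assume is nonzero. Collecting real roots and conjugate pairs into a real polynomial $\rho$, and the remaining even powers into $Q^2$, we write

$$W=W_0\,\rho(x)\,Q(x)^2\prod_{j=1}^{\ell}(x+\beta_j).\tag{11}$$

Here $W_0$ is a constant, and the $\beta_j$ are nonreal, distinct and pairwise nonconjugate. We prove the following in Sec. S6.

**(D) Multimode sensors.** *A finite chain of empty cavities followed by homodyne detection can achieve $k_F=k_G$ if and only if $\ell=0$. For any $\ell$ and every $n\ge0$, there is an explicit chain of at most $M+\deg Q+n\ell$ cavities with*

$$1-\frac{k_F}{k_G}\le\delta_n=4\Big(\sum_{j=1}^\ell\tau_j^{2n+1}\Big)^2,\qquad \tau_j=\tan\frac{|\arg\beta_j|}{4}<1.\tag{12}$$

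The KPO has $W=-2\kappa\epsilon z$, which is why one cavity suffices. For the Dicke model, $H=\omega a^\dagger a+\omega_0b^\dagger b+\lambda(a+a^\dagger)(b+b^\dagger)$, we find with $\Lambda=2\lambda^2\omega_0$

$$W_{\omega_0}=-2i\kappa\lambda^2(x+\omega_0^2)(x+z^2),\qquad W_\omega=-2\kappa\Lambda z\Big(x-\omega_0^2+\frac{i\Lambda}{z}\Big).\tag{13}$$

Both have $\ell=1$. No finite chain is exactly optimal, but the deficit can be made exponentially small in the number of cavities. For the atomic frequency, $n+2$ cavities give

$$k_F/k_G\ge1-4\tan^{4n+2}(\alpha/2)\tag{14}$$

throughout the normal phase, independently of $\lambda$ and $\omega_0$. At $\omega=\kappa/2$, three cavities guarantee 97.9% of the QFI rate and four guarantee 99.9%.

When both frequencies are unknown, the rates become matrices $\mathbf k_F$ and $\mathbf k_G$. The figure of merit for frequency $i$ is then $k_{F,i}=1/[\mathbf k_F^{-1}]_{ii}$, and $k_{G,i}$ is defined likewise [3]. We design a chain for the parameter direction $\mathbf k_G^{-1}\mathbf e_i$ and give a small share of the time to two auxiliary settings. If that chain has $\delta_n\le1/2$, then

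$$k_{F,i}/k_{G,i}\ge\big(1+\sqrt{8\delta_n}\big)^{-1}.\tag{15}$$

In Ref. [3], these ratios were observed to rise towards one on approaching the transition. Equation (15) brings either of them arbitrarily close to one at any coupling in the normal phase. No chain saturates both at once, because $W_\omega/W_{\omega_0}$ is not real.

## VII. Conclusions

One passive cavity makes homodyne detection of a parametric oscillator exactly backaction evading, and leaves the phase free to be matched to the signal. The resulting detector attains the global QFI rate throughout the normal phase. With a final readout or a short ring-down, it also attains the full $T^4$ coefficient at threshold. For multimode sensors with one port, a single polynomial decides whether a finite chain is optimal and controls the convergence when it is not. Our optimality statements concern local estimation in lossless Gaussian models. We leave open the best joint trade-off between several parameters, and the extension to finite nonlinearity.

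## Supplemental Material

### S1. Proof of exact backaction evasion

The imaginary and real parts of Eq. (3) are

$$\gamma\Delta=-\kappa\omega_-,\qquad \gamma^2/4-\Delta^2=\kappa_+^2-\omega_+\omega_- .\tag{S1}$$

If $w^2$ is real, then $\omega_-=0$ and $w^2=\kappa_+^2>0$. A root with $\gamma>0$ therefore always exists. In quadratures, Eq. (1) reads

$$\begin{aligned}\dot X_a&=-\kappa_+X_a+\omega_-P_a-\sqrt\kappa X_{\rm in},\\ \dot P_a&=-\kappa_-P_a-\omega_+X_a-\sqrt\kappa P_{\rm in},\\ \dot X_c&=-\tfrac\gamma2X_c+\Delta P_c-\sqrt\gamma(X_{\rm in}+\sqrt\kappa X_a),\\ \dot P_c&=-\tfrac\gamma2P_c-\Delta X_c-\sqrt\gamma(P_{\rm in}+\sqrt\kappa P_a).\end{aligned}$$

The equation for $\xi$ follows directly. Using $\kappa_++\kappa_-=\kappa$, we also obtain

$$\begin{aligned}\dot\chi+\Delta^2\xi+\tfrac\gamma2\chi-\kappa qX_{\rm in}={}&\sqrt\kappa\big(\kappa_+^2-\omega_+\omega_--\tfrac{\gamma^2}4+\Delta^2\big)X_a\\&-(\kappa\omega_-+\gamma\Delta)(P_{\rm in}+\sqrt\kappa P_a).\end{aligned}$$

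The right-hand side vanishes by Eq. (S1), and so does $[\xi,\chi]=2i(\kappa\omega_-+\gamma\Delta)$. This proves Eq. (5).

Substituting $X_{\rm in}=y-\xi$ turns Eq. (5) into a system driven by $y$, with matrix

$$\mathbf B=\begin{pmatrix}\kappa+\gamma/2&1\\-\Delta^2-\kappa q&-\gamma/2\end{pmatrix},\qquad {\rm Tr}\,\mathbf B=\kappa,\quad\det\mathbf B=\kappa_+\kappa_-+\omega_+\omega_-=d .$$

Integrating backwards from $T$ gives

$$X_{\rm in}(s)=(\text{linear functional of }y)-\Big[e^{-\mathbf B(T-s)}\big(\xi(T),\chi(T)\big)^{\intercal}\Big]_1 .\tag{S2}$$

### S2. Pair kernel and Fisher information

Let $\mathcal U_\omega$ be the joint evolution up to time $T$. Then $\mathcal U_\omega^\dagger\mathcal U_{\omega+\delta}=1-i\delta G+O(\delta^2)$, with the Heisenberg-picture generator $G=\int_0^Ta^\dagger(t)a(t)\,dt$. Hence $I_G=4\,{\rm Var}\,G$.

Label the vacuum modes by $j\in\{\bullet\}\cup[0,T]$, with $A_\bullet=a(0)$ and $A_s=-a_{\rm in}(s)$. Sums over $j$ include an integral over $s$. The initial filter mode does not appear in $G$. Let $g$ solve

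$$\ddot g+\kappa\dot g+d\,g=0,\qquad g(0)=0,\quad\dot g(0)=1 .$$

Set $g_\bullet(t)=g(t)$, and set $g_s(t)=\sqrt\kappa\,g(t-s)$ for $t>s$ and zero otherwise. Substitution in Eq. (1) verifies that

$$a(t)=\sum_j\big[(\dot g_j+\bar zg_j)A_j-i\epsilon g_jA_j^\dagger\big].$$

It follows that $-i(G-\langle G\rangle)|0\rangle=\frac12\sum_{jk}K_{jk}A_j^\dagger A_k^\dagger|0\rangle$, where

$$K_{jk}=-\epsilon\int_0^T\big[\partial_t(g_jg_k)+2zg_jg_k\big]dt=-\epsilon\,(2zC_{jk}+f_jf_k).\tag{S3}$$

Here $C_{jk}=\int_0^Tg_jg_k\,dt$ and $f_j=g_j(T)$ are real. In the Hilbert-Schmidt norm,

$$I_G=2\|K\|^2.\tag{S4}$$

Next, let $h_1,h_2,\dots$ be orthonormal mode functions. Suppose that, at the working point, each quadrature $Y_m=\sum_j\bar h_{m,j}A_j+{\rm H.c.}$ is a linear function of the data. In the state $\mathcal U_\omega^\dagger\mathcal U_{\omega+\delta}|0\rangle$ we have $\langle A_jA_k\rangle=\delta K_{jk}$ and $\langle A_j^\dagger A_k\rangle=0$ to first order. The $Y_m$ are therefore centered Gaussian variables with covariance $\Sigma_{mn}=\delta_{mn}+2\delta\,{\rm Re}\langle h_m\otimes h_n,K\rangle+O(\delta^2)$. Their CFI is $\frac12{\rm Tr}(\partial_\delta\Sigma)^2$, so

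$$F\ge2\sum_{mn}\big[{\rm Re}\langle h_m\otimes h_n,K\rangle\big]^2,\tag{S5}$$

with equality if they generate all the data. For the $\varphi$ quadratures of a real subspace with projector $\Pi$, the right-hand side is $2\|\Pi\,{\rm Re}(e^{-2i\varphi}K)\,\Pi\|^2$.

For $\varphi=\varphi_\star$, define $K_r={\rm Re}(e^{-i\alpha}K)$. Then

$$K_r=-\epsilon\,(2\epsilon_cC+\cos\alpha\,ff^\intercal),\qquad I_G=2\|K_r\|^2+2\epsilon^2\sin^2\!\alpha\,\|f\|^4 .\tag{S6}$$

### S3. Finite-time bounds

*Bounded deficit in (A).* By Eq. (S2), the current determines $\int hX_{\rm in}\,ds$ whenever $h$ is orthogonal to the two entries in the first row of $e^{-\mathbf B(T-s)}$. Let $\Pi$ project onto these functions. Counting the mode $\bullet$, the rank of $1-\Pi$ is at most three. Since $\|K_r\|^2-\|\Pi K_r\Pi\|^2\le2\|K_r(1-\Pi)\|^2$, Eqs. (S5) and (S6) give

$$I_G-F\le12\|K_r\|_{\rm op}^2+2\epsilon^2\|f\|^4 .$$

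For $d>0$, the function $g$ decays exponentially. With norms on $[0,\infty)$, Young's inequality gives $\|C\|_{\rm op}\le\|g\|_2^2+\kappa\|g\|_1^2$. Also $\|f\|^2\le\|g\|_\infty^2+\kappa\|g\|_2^2$. The deficit is thus bounded independently of $T$.

*Proof of (B).* Here $\mu=\sqrt{\epsilon^2-\omega^2}\in[0,\kappa/2]$ and

$$g(t)=e^{-\kappa t/2}\,\frac{\sinh\mu t}{\mu}=\frac t2\int_{-1}^1e^{-(\kappa/2-\mu p)t}\,dp\ \ge0 .$$

These two expressions imply, for $u\ge0$ and $0\le v\le1$,

$$g(t+u)\ge e^{-\kappa u/2}g(t),\qquad g(vt)\ge v\,g(t).\tag{S7}$$

For $0\le u\le t$, define

$$m_t(u)=2\kappa\epsilon_c\int_0^{t-u}g(t'+u)g(t')\,dt'+\kappa\cos\alpha\;g(t)g(t-u),\qquad\Phi(t)=\int_0^tm_t(u)^2du .$$

The entries of $-K_r/\epsilon$ are $m_{T-s}(u)$ at $(s,s+u)$, $m_T(u)/\sqrt\kappa$ at $(\bullet,u)$, and $m_T(0)/\kappa$ at $(\bullet,\bullet)$. With the final readout, all of $X_{\rm in}$ is known. Equations (S5) and (S6) then give

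$$F\ge F_0=4\epsilon^2\!\int_0^T\!\Phi(t)\,dt,\qquad I_G-F_0=2\epsilon^2\Big[\frac{2\Phi(T)}\kappa+\frac{m_T(0)^2}{\kappa^2}+\sin^2\!\alpha\,\|f\|^4\Big].\tag{S8}$$

We need three estimates.

1. Equation (S7) gives $m_{vT}(vu)\ge v^3m_T(u)$, hence $\Phi(vT)\ge v^7\Phi(T)$. Therefore $F_0\ge\epsilon^2T\,\Phi(T)/2$.

2. It also gives $m_T(u)\ge e^{-\kappa u/2}m_{T-u}(0)\ge e^{-\kappa u/2}(1-u/T)^3m_T(0)$. For $\kappa T\ge6$ and $\kappa u\le1$, we have $e^{-\kappa u}(1-u/T)^6\ge(1-\kappa u)^2$. Integrating over $u\le1/\kappa$ yields $m_T(0)^2\le3\kappa\Phi(T)$.

3. Let $\mathcal N=\kappa\int_0^Tg^2dt$. By Eq. (S7), $\mathcal N\ge\kappa Tg(T)^2/3\ge2g(T)^2$, so $\|f\|^2=g(T)^2+\mathcal N\le3\mathcal N/2$. Since $m_T(0)\ge2\epsilon_c\mathcal N=\kappa\mathcal N/\cos\alpha$, we obtain $\sin\alpha\,\|f\|^2\le m_T(0)/\kappa$.

Inserting these estimates in Eq. (S8) gives

$$I_G-F_0\le\frac{16\epsilon^2\Phi(T)}\kappa\le\frac{32F_0}{\kappa T},$$

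which proves Eq. (8).

### S4. Asymptotics at threshold

For $d=0$ we have $g(t)=(1-e^{-\kappa t})/\kappa$. Define $L(s,s')=T-\max(s,s')$. Then $C=L/\kappa+O(1)$ uniformly on $[0,T]^2$, and $\|f\|^2=T/\kappa+O(1)$. The $\bullet$ row of $K$ has norm $O(T^{3/2})$. Hence, in Hilbert-Schmidt norm,

$$K=-\frac{2\epsilon_cz}{\kappa}L+O(T^{3/2}).$$

Let $\mathsf e=T^{-1/2}$ be the normalized constant function. Since $(L\mathsf e)(s)=(T^2-s^2)/(2\sqrt T)$,

$$\|L\|^2=\frac{T^4}6,\qquad\|L\mathsf e\|^2=\frac{2T^4}{15},\qquad\langle\mathsf e,L\mathsf e\rangle=\frac{T^2}3 .$$

Equation (S4) now gives $I_G\simeq4\epsilon_c^4T^4/(3\kappa^2)$. The sensor photon number is $\epsilon_c^2\|f\|^2\simeq\epsilon_c^2T/\kappa$, which gives the stated $N_{\rm out}$. The third row of the table follows from (B), and we treat the other rows in turn.

*Unfiltered detection.* At $\varphi=\theta_0$ we have $\omega_-=0$ and $\kappa_+=\kappa$. With $y=X_{\rm in}+\sqrt\kappa X_a$, this gives $\dot X_a=-\sqrt\kappa\,y$, and so

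$$y(s)+\kappa\int_0^sy\,dt=X_{\rm in}(s)+\sqrt\kappa X_a(0).$$

The left-hand side is an invertible Volterra transform of $y$. The data are therefore exactly the $\theta_0$ quadratures of the modes orthogonal to the vector with entries $1$ at $\bullet$ and $\sqrt\kappa$ on $[0,T]$. After normalization, this vector is $\mathsf e+O(T^{-1/2})$. Equation (S5) holds with equality, and

$$\|\Pi L\Pi\|^2\simeq\|L\|^2-2\|L\mathsf e\|^2+\langle\mathsf e,L\mathsf e\rangle^2=\frac{T^4}{90}.$$

Thus $F/I_G\to\cos^2(\alpha-2\theta_0)/15$, where $\cos(\alpha-2\theta_0)=\sin2\alpha=\kappa\omega/\epsilon_c^2$.

*Emitted light.* The QFI of a state is at most that of any purification [17]. Applying $\exp(i\delta Ta^\dagger a/3)$ to the sensor at time $T$ leaves the emitted state unchanged, and replaces $G$ by $G-Ta^\dagger(T)a(T)/3$.

The kernel of $a^\dagger(T)a(T)$ is $-\epsilon_c(2zff^\intercal+\dot ff^\intercal+f\dot f^\intercal)$, where $\dot f_j=\dot g_j(T)$. Here $\|\dot f\|=O(1)$ and $f=\sqrt{T/\kappa}\,\mathsf e+O(1)$ in norm. To leading order, $L$ is therefore replaced by $L-T^2\mathsf e\mathsf e^\intercal/3$. Its squared norm is $T^4/18=\|L\|^2/3$, which proves the bound.

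*Ring-down.* The eigenvalues of $\mathbf B$ are now $0$ and $\kappa$. The last term of Eq. (S2) thus has the form $\xi_0+e^{-\kappa(T-s)}\xi_1$, where $\xi_0$ and $\xi_1$ are fixed real combinations of $\xi(T)$ and $\chi(T)$.

Suppose first that $\xi_0$ is known. We discard the mode $\bullet$ and the normalized mode proportional to $e^{-\kappa(T-s)}$. The entries of $K_r$ are $O(T)$, and the second mode has bounded $L^1$ norm. The argument of Sec. S3 then shows that the bound (S5) equals $I_G-O(T^3)$. We can choose the remaining basis so that only one function $h_1$ has nonzero integral. Only $Y_1$ then involves $\xi_0$, with a coefficient of modulus at most $\sqrt T$.

It remains to measure $\xi_0$. With the pump off, Eq. (1) can be written as

$$\dot a=\bar za+\sqrt{\kappa\gamma}\,c-\sqrt\kappa\,c_{\rm out},\qquad\dot c=\bar wc-\sqrt\gamma\,c_{\rm out}.$$

Fix $0<\Gamma<\min(\kappa,\gamma)/2$. Integrating backwards from $T+T_r$ gives

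$$\xi_0=\int_T^{T+T_r}\big[\zeta(t)c_{\rm out}(t)+{\rm H.c.}\big]dt+\mathcal R ,$$

with a known function $\zeta$. Homodyne detection at the phase $-\arg\zeta(t)$ measures the integral. The remainder $\mathcal R$ is a quadrature of the two cavities with coefficients $O(e^{-\Gamma T_r})$. The cavities hold $O(T)$ photons, so $\langle\mathcal R^2\rangle^{1/2}=O(\sqrt Te^{-\Gamma T_r})$.

Take $T_r=2\Gamma^{-1}\ln\kappa T$. The vacuum variance of a quadrature is the squared norm of its mode function. The mode actually measured therefore differs from $h_1$ by $O(1/T)$, also after orthonormalization. This changes the square root of the bound (S5) by $O(\|K\|/T)=O(T)$.

Finally, the ring-down adds $\int_T^{T+T_r}a^\dagger a\,dt$ to $G$. During this interval, the sensor photon number $\bar n$ decays as $O(T)e^{-\kappa(t-T)}$, and a centered Gaussian state has ${\rm Var}(a^\dagger a)\le2\bar n(\bar n+1)$. The added term thus has standard deviation $O(T)$ and changes $K$ by $O(T)$. Both $F$ and the global QFI of the extended protocol therefore equal $I_G(T)+O(T^3)$.

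### S5. Stationary rates for a filter chain

*Form of Eq. (10).* The quadrature drift matrix is $\mathbf A=\mathbf{JH}-\kappa\mathbf{PP}^\intercal/2$. Here $\mathbf J$ is the symplectic form, $\mathbf H$ is symmetric, and the $2M\times2$ matrix $\mathbf P$ selects the mode $a$. The transfer matrix is $\mathbf S(s)=1-\kappa\mathbf P^\intercal(s-\mathbf A)^{-1}\mathbf P$.

Let $p(s)=\det(s-\mathbf A)$. Since $\mathbf A+\kappa\mathbf{PP}^\intercal=-\mathbf{JA}^\intercal\mathbf J^{-1}$, Sylvester's identity gives $\det\mathbf S=p(-s)/p(s)$. Preservation of commutators gives $\mathbf S(s)\mathbf J\mathbf S(-s)^\intercal=\mathbf J$, while every $2\times2$ matrix obeys $\mathbf{SJS}^\intercal=(\det\mathbf S)\mathbf J$. Hence $p(-s)\mathbf S(-s)=p(s)\mathbf S(s)$, so the real polynomial matrix $p\,\mathbf S$ is even. This is Eq. (10), with

$$D=p(-i\Omega),\qquad\deg U=M>\deg V,\qquad|U|^2-|V|^2=|D|^2 .\tag{S9}$$

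*QFI rate.* At the working point, $[\bar Ua_{\rm out}(\Omega)-Va_{\rm out}^\dagger(-\Omega)]/\bar D$ equals $a_{\rm in}(\Omega)$. Hold these coefficients fixed and shift $\vartheta$ by $\delta$. By Eq. (10), the operator acquires the term $\delta\,(W/|D|^2)\,a_{\rm in}^\dagger(-\Omega)$.

The same operator is $a_{\rm in}+i\delta[G,a_{\rm in}]$, with $G=\int\partial_\vartheta H\,dt$. So $W/|D|^2$ is the Fourier transform of the stationary pair kernel. By stability, the finite-time kernel differs from the stationary one by terms exponentially localized near $0$ and $T$. Equation (S4) and Parseval's identity give

$$k_G=2\int\frac{d\Omega}{2\pi}\frac{|W|^2}{|D|^4}.\tag{S10}$$

*CFI rate.* Cavity $j$ multiplies the field by $r_j(\Omega)=-(\bar w_j+i\Omega)/(w_j-i\Omega)$, so that $r_j(\Omega)r_j(-\Omega)=(x+\bar w_j^2)/(x+w_j^2)$. Define

$$Z=e^{i\varphi}\prod_j(x+w_j^2),\qquad E=Z\bar U+\bar ZV .$$

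Up to a phase, $y(\Omega)=[\bar Za_{\rm out}(\Omega)+Za_{\rm out}^\dagger(-\Omega)]/|Z|$. Its spectrum is $\mathcal S=|E|^2/|ZD|^2$.

By Eq. (S9), $Z|D|^2=EU-\bar EV$, so $E$ has no zero at real $\Omega$. Differentiating $E$ at fixed $Z$ and using this identity gives

$$|D|^2\,\partial_\vartheta E=E\,(U\partial_\vartheta\bar U-\bar V\partial_\vartheta V)+\bar EW .$$

Twice the real part of the bracket is $\partial_\vartheta|D|^2$. Hence $\partial_\vartheta\ln\mathcal S=2\,{\rm Re}(\bar EW/E)/|D|^2$.

Whittle's formula [18] states that a centered stationary Gaussian current with positive rational spectrum and fixed white-noise level has $k_F=\frac12\int\frac{d\Omega}{2\pi}(\partial_\vartheta\ln\mathcal S)^2$. Thus

$$k_F=2\int\frac{d\Omega}{2\pi}\frac{|W|^2}{|D|^4}\cos^2(\arg W-2\arg E).\tag{S11}$$

*The KPO.* Here $U=-(x+\bar z^2+\epsilon^2)$, $V=i\kappa\epsilon$ and $D=d-\Omega^2-i\kappa\Omega$. Equation (7) follows from $W=-2\kappa\epsilon z$ and

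$$\int\frac{d\Omega}{2\pi}\,|D|^{-4}=\frac{\kappa^2+d}{4\kappa^3d^3}.$$

With the filter, $E=-e^{i\varphi}|D|^2$ and $\mathcal S=|D|^2/|x+w^2|^2$. Replacing $\mathcal S$ by $\eta\mathcal S+1-\eta$ in Whittle's formula gives Eq. (9).

Without the filter, $E=-e^{i\varphi}(x+\bar w^2)$, where $w^2$ stands for the right-hand side of Eq. (3). The squared cosine in Eq. (S11) is identically one exactly when $2\varphi=\alpha$ modulo $\pi$ and $\omega_-=0$. This is possible if and only if $\omega=\epsilon\cos\alpha$, which completes the proof of (A).

### S6. Construction of the chains

*Synthesis.* Let $R(x)$ be a nonzero polynomial. Then $RU-\bar RV$ has degree $M+\deg R$. After its real linear factors and a positive constant are removed, it has the form $Z=e^{i\varphi}\prod_j(x+w_j^2)$ with nonreal $w_j^2$. Each factor defines a cavity with ${\rm Re}\,w_j>0$, as in Ref. [13].

By Eq. (S9), the corresponding $E$ is $R|D|^2$ divided by a real polynomial. So $\arg E=\arg R$ modulo $\pi$ can be realized with at most $M+\deg R$ cavities.

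*Exact saturation.* If $\ell=0$, take $R=\sqrt{W_0}\,Q$. Then Eq. (S11) reduces to Eq. (S10). Conversely, $k_F=k_G$ forces $W/\bar W=(E/\bar E)^2$ as rational functions of $x$. All zeros and poles on the right have even order, whereas the left has odd order at each $-\beta_j$. Hence $\ell=0$.

*Convergence.* We use the classical Padé approximants of the square root. Let $\psi_j=\arg\beta_j\in(-\pi,\pi)$, $t_j=e^{-i\psi_j/2}(x+\beta_j)$ and $\sigma_j=\arg t_j$. For $x\ge0$ we have $|\sigma_j|\le|\psi_j|/2$. Define

$$\begin{aligned}R_j&=e^{i\psi_j/4}\sum_{k=0}^n\binom{2n+1}{2k}t_j^k\,\bar t_j^{\,n-k}\\&=4^n|t_j|^n\,e^{i(\psi_j/4+\sigma_j/2)}\Big[\cos^{2n+1}\frac{\sigma_j}2-i(-1)^n\sin^{2n+1}\frac{\sigma_j}2\Big].\end{aligned}$$

The first line is a polynomial in $x$ of degree at most $n$. The second follows by adding the binomial expansions of $(\bar t_j^{1/2}\pm t_j^{1/2})^{2n+1}$. It shows that

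$$|2\arg R_j-\arg(x+\beta_j)|\le2\tau_j^{2n+1}.$$

For $R=\sqrt{W_0}\,Q\prod_jR_j$, the angle in Eq. (S11) therefore lies within $2\sum_j\tau_j^{2n+1}$ of a multiple of $\pi$. The inequality $\sin^2\theta\le\theta^2$ gives Eq. (12).

*Dicke model.* The atomic equation of motion gives $b+b^\dagger=-2\lambda\omega_0(a+a^\dagger)/(\omega_0^2-x)$. The cavity then obeys the KPO equation with $\epsilon$ replaced by $\tilde\epsilon=-\Lambda/(\omega_0^2-x)$, and $\omega$ by $\omega+\tilde\epsilon$. Clearing denominators gives

$$U=-(\omega_0^2-x)(x+\bar z^2)-2i\Lambda\bar z,\qquad V=-i\kappa\Lambda ,$$

and differentiation yields Eq. (13).

*Two unknown frequencies.* Equations (S10) and (S11) hold along every real parameter direction, and $W$ is linear in that direction. They therefore define matrices $0\preceq\mathbf k_F\preceq\mathbf k_G$. The matrix $\mathbf k_G$ is invertible because the polynomials (13) have different degrees. Equality $\mathbf k_F=\mathbf k_G$ would require both polynomials to have the same argument modulo $\pi$, which they do not.

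The two auxiliary settings are $R=1$ and $R=e^{i\pi/4}$. Their squared cosines add up to one, so an equal division of time between them gives $\mathbf k_G/2$. Giving them a total fraction $v$ of the time, and the designed chain the rest, yields

$$\mathbf k=(1-v)\mathbf k_F+\tfrac v2\mathbf k_G .$$

Let $\boldsymbol\Xi=1-\mathbf k_G^{-1/2}\mathbf k_F\mathbf k_G^{-1/2}$, whose eigenvalues lie in $[0,1]$. By Eq. (12), its expectation value in the unit vector along $\mathbf k_G^{-1/2}\mathbf e_i$ is at most $\delta_n$. The convex function $t\mapsto[1-v/2-(1-v)t]^{-1}$ lies below its chord on $[0,1]$. Applying this to $\boldsymbol\Xi$ gives

$$\frac{[\mathbf k^{-1}]_{ii}}{[\mathbf k_G^{-1}]_{ii}}\le\frac1{1-v/2}+\frac{2\delta_n}v\le1+v+\frac{2\delta_n}v .$$

The choice $v=\sqrt{2\delta_n}$, or the limit $v\to0$ if $\delta_n=0$, proves Eq. (15).
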